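\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\gC}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\kC}{\mathfrak{k}_{\mathbb{C}}}
\newcommand{\pC}{\mathfrak{p}_{\mathbb{C}}}
\newcommand{\GC}{G_{\mathbb{C}}}
\newcommand{\KC}{K_{\mathbb{C}}}
\newcommand{\AV}{\mathcal{V}}
\newcommand{\Nsph}{\mathcal{N}_{\mathrm{sph}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

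\begin{document}
\title{Spherical nilpotent orbits\\ and bounded multiplicity branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kobayashi's theorem that every simply connected
non-compact semisimple Lie group has an infinite-dimensional irreducible
representation whose restrictions to all symmetric subgroups have bounded
multiplicities. We show that the bound holds whenever the associated variety
lies in the union of the spherical nilpotent orbits, and we construct such
representations without using the theory of minimal representations.
\end{abstract}

\section{Introduction}

The restriction of an irreducible representation of a semisimple Lie group to a
symmetric subgroup often has infinite multiplicities \cite{K14}. Kobayashi
\cite{K23} found that one can nevertheless choose a representation that behaves
well for all symmetric subgroups at once. This article gives a short proof of his
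result.

\begin{theorem}[{\cite[Thm.\ 1.1]{K23}}]\label{thm:main}
Let $G$ be a simply connected non-compact semisimple Lie group. There is an
infinite-dimensional $\Pi\in\Irr(G)$ such that, for every symmetric pair $(G,G')$,
\begin{equation}\label{eqn:bdd}
 \sup_{\pi\in\Irr(G')}[\Pi|_{G'}:\pi]<\infty .
\end{equation}
\end{theorem}

The terminology is that of \cite{K23}. Thus $\Irr(G)$ consists of the irreducible
smooth admissible Fr\'echet representations of moderate growth, and
$[\Pi|_{G'}:\pi]$ is the dimension of the space $\Hom_{G'}(\Pi,\pi)$ of continuous
intertwining operators. A pair $(G,G')$ is \emph{symmetric} if $G'$ is an open
subgroup of $G^\sigma$ for an involution $\sigma$ of $G$.

The pair $(G\times G,\operatorname{diag}G)$ leads to a companion statement, which
we obtain at the same time.

\begin{theorem}[{\cite[Thm.\ 1.2]{K23}}]\label{thm:tensor}
For $G$ as above, there are infinite-dimensional $\Pi_1,\Pi_2\in\Irr(G)$ with
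$\sup_{\pi\in\Irr(G)}[\Pi_1\otimes\Pi_2:\pi]<\infty$.
\end{theorem}

A nilpotent orbit in $\gC$ is \emph{spherical} if a Borel subgroup has an open
orbit in it. Write $\Nsph$ for the union of the spherical nilpotent orbits, and
$\AV(\Pi)$ for the associated variety of the Harish-Chandra module of $\Pi$. We
deduce both theorems from the next two.

\begin{theorem}\label{thm:sph}
Let $G$ be a connected semisimple Lie group with finite center. If
$\Pi\in\Irr(G)$ satisfies $\AV(\Pi)\subset\Nsph$, then \eqref{eqn:bdd} holds for
every symmetric pair $(G,G')$.
\end{theorem}

\begin{theorem}\label{thm:exist}
Every non-compact real simple Lie algebra is the Lie algebra of a connected group
$G$ with finite center that has an infinite-dimensional $\Pi\in\Irr(G)$ with
$\AV(\Pi)\subset\Nsph$.
\end{theorem}

The proof in \cite{K23} bounds the multiplicities separately for several families
of representations. It uses visible actions, the bounded multiplicity theorems of
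\cite{K22}, and coisotropy computations combined with a theorem of Kitagawa
\cite{Ki}. It also needs the existence of minimal representations \cite{Ta} and
the classifications of symmetric pairs and of para-Hermitian symmetric spaces.
None of these is used here. Theorem \ref{thm:sph} is proved with no division into
cases, and its main step is the one-line identity \eqref{eqn:key}. Theorem
\ref{thm:exist} comes from two constructions, neither of which involves $G'$.
Apart from basic Lie theory, we quote only the classical facts stated in Section
\ref{sec:prelim}.

The closest earlier work on the first step is that of Aizenbud and Gourevitch
\cite{AG}. They showed that a dimension estimate on nilpotent orbits implies
\eqref{eqn:bdd}, by combining Yamashita's finite generation criterion \cite{Y}
with a general position argument. Sections \ref{subsec:general} and
\ref{subsec:pfsph} reproduce this short argument in full. What we add is that the
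estimate holds for all spherical nilpotent orbits and all symmetric pairs. For the
second step, small representations with half-integral infinitesimal character are
well known \cite{AHV,GW,Ts}, as is the use of Zuckerman functors to produce small
representations \cite{EPWW}. Multiplicity-free primitive quotients of enveloping
algebras appear in \cite{McG}. We claim no novelty for the representations
themselves, only for the short argument in Section \ref{subsec:half} giving the
properties we need.

Section \ref{sec:prelim} collects the background. Section \ref{sec:rest} proves
Theorem \ref{thm:sph}. Section \ref{sec:small} proves Theorem \ref{thm:exist}, and
then Theorems \ref{thm:main} and \ref{thm:tensor}.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{subsec:end}, $G$ is connected and semisimple with finite
center. Let $\theta$ be a Cartan involution, $K=G^\theta$, and
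$\mf g=\mf k+\mf p$ the Cartan decomposition. Put
$\GC=\operatorname{Int}(\gC)$, and let $\KC$ be its connected subgroup with Lie
algebra $\kC$. We use the Killing form $\kappa$ to identify $\gC^*$ with $\gC$ and
to define orthogonal complements.

We recall that every involution of $\gC$ stabilizes a Borel subalgebra together
with a Cartan subalgebra of it \cite[Thm.\ 7.5]{St}.

\subsection{Harish-Chandra modules and associated varieties}

Every irreducible $(\mf g,K)$-module $V$ is admissible, and is the dense subspace
of $K$-finite vectors of a unique $\Pi\in\Irr(G)$ \cite[Sects.\ 3.4, 11.6]{Wa}.
The associated variety $\AV(\Pi)=\AV(V)$ is the support of the $S(\gC)$-module
$\gr V$ for a good filtration. It is a closed cone in $\pC$, and equals $\{0\}$
exactly when $V$ is finite-dimensional. For a two-sided ideal $I\subset U(\gC)$,
let $\AV(I)$ be the zero set of $\gr I$. If $IV=0$, then $\AV(V)\subset\AV(I)$.

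We use Casselman's subrepresentation theorem in the following form.

\begin{fact}[{\cite[Sects.\ 3.8, 11.6]{Wa}}]\label{fact:Cas}
Let $G'$ be a real reductive group. Let $\mf b'$ be a Borel subalgebra of
$\mf g'_{\CC}$ contained in the complexification of a minimal parabolic subalgebra
of $\mf g'$. Then every $\pi\in\Irr(G')$ has a non-zero continuous linear form
that is an eigenvector of $\mf b'$.
\end{fact}

Indeed, the restriction of $\pi$ to the identity component of $G'$ has a non-zero
continuous map to a principal series representation. Evaluation at the identity
gives a non-zero finite-dimensional quotient of $\pi$ as a $\mf b'$-module, to
which Lie's theorem applies.

\subsection{Spherical nilpotent orbits}

There are finitely many nilpotent orbits in $\gC$, and each is stable under
$\CC^\times$.

\begin{fact}\label{fact:sph}
Let $\OO$ be a nilpotent orbit.
\par\noindent(1) (\cite{Br,Vi}) If $\OO$ is spherical, then a Borel subgroup of
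$\GC$ has finitely many orbits in $\OO$.
\par\noindent(2) (\cite{VK}) If the $\GC$-module $\CC[\overline{\OO}]$ is
multiplicity-free, then $\OO$ is spherical.
\end{fact}

The next lemma and its proof are due to Panyushev \cite{Pa}.

\begin{lemma}\label{lem:height}
If $(\ad X)^3=0$, then $X\in\Nsph$.
\end{lemma}

\begin{proof}
Let $X\ne0$, with centralizer $\mf z$. Under an $\mf{sl}_2$-triple containing $X$,
the irreducible summands of $\gC$ have dimension at most $3$. So the weight
decomposition is $\gC=\bigoplus_{|j|\le2}\mf g_j$, and
$\mf z\supset\mf g_1+\mf g_2$. The Weyl element of $SL_2$ acts on the reductive
algebra $\mf g_0$ as an involution with fixed algebra $\mf z\cap\mf g_0$. By the
Iwasawa decomposition, $\mf g_0=\mf b_0+(\mf z\cap\mf g_0)$ for some Borel
subalgebra $\mf b_0$ of $\mf g_0$. The Borel subalgebra
$\mf b=\mf b_0+\mf g_{-1}+\mf g_{-2}$ then satisfies $\mf b+\mf z=\gC$.
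\end{proof}

\subsection{Standard constructions of modules}

\begin{fact}[\cite{BB,BoBr}]\label{fact:closed}
Let $\mf q\subset\gC$ be a parabolic subalgebra containing a $\theta$-stable Borel
subalgebra, and let $\mf u$ be its nilradical. There is an irreducible
$(\mf g,K)$-module with associated variety $\Ad(\KC)(\mf u\cap\pC)$.
\end{fact}

To be specific, let $B\subset Q$ be the corresponding subgroups of $\GC$. Then
$\KC Q/B$ is a smooth connected closed subvariety of $\GC/B$. The direct image of
its structure sheaf is a simple $\KC$-equivariant $\mathcal D$-module, whose
characteristic variety is the conormal bundle. The module of global sections is
irreducible \cite{BB}, and its associated variety is the image of that bundle
under the moment map \cite{BoBr}. The conormal space at each point of $Q/B$ is
$(\kC+\mf q)^\perp=\mf u\cap\pC$.

Next, fix a Cartan subalgebra of $\gC$ and a positive system of roots, with half
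sum $\rho$. Put $D=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$.

\begin{fact}[{\cite{Ja}, \cite[Thm.\ 1]{KW}}]\label{fact:char}
Suppose $\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha>0$. Let $W_\lambda$
be the group generated by the reflections in the roots $\alpha$ with
$\langle\lambda,\alpha^\vee\rangle\in\mathbb Z$. The irreducible module $L$ of
highest weight $\lambda-\rho$ satisfies
\[
 D\ch L=\sum_{w\in W_\lambda}\operatorname{sgn}(w)\,e^{w\lambda}.
\]
\end{fact}

\begin{fact}[{\cite[Sects.\ 6.2, 6.3]{Wa}}]\label{fact:Zuck}
Let $T$ be a maximal torus of $K$ and $L$ a $(\mf g,T)$-module. The Zuckerman
derived functor modules $\Gamma^iL$ are $(\mf g,K)$-modules annihilated by
$\Ann L$. For a finite-dimensional $K$-module $E$, the space
$\Hom_K(E,\Gamma^iL)$ is the $i$-th cohomology of the relative Lie algebra complex
$\Hom_T(\bigwedge^\bullet(\kC/\mf t_{\CC})\otimes E,\,L)$.
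\end{fact}

\section{Restriction of representations attached to spherical orbits}
\label{sec:rest}

This section proves Theorem \ref{thm:sph}. We show that finitely many vectors
generate a dense subspace of $\Pi$ under a Borel subalgebra of $\mf g'_{\CC}$. The
number of these vectors bounds all the multiplicities.

\subsection{Isotropic subvarieties defined by involutions}

\begin{lemma}\label{lem:iso}
Let $\tau$ be an involution of $\gC$, and $H\subset\GC$ an algebraic subgroup
whose Lie algebra $\mf h$ is $\tau$-stable. If $H$ has finitely many orbits in an
adjoint orbit $\OO$, then
\[
 \dim\bigl(\OO\cap(\mf h^\tau)^\perp\bigr)\le\tfrac12\dim\OO .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the intersection of $(\mf h^\tau)^\perp$ with one $H$-orbit in $\OO$,
and $X$ a smooth point of $Z$. It suffices to show that $T_XZ$ is isotropic for
the symplectic form of $\OO$. The value of this form on $[A,X]$ and $[C,X]$ is
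\[
 \omega(A,C):=\kappa(X,[A,C])=\kappa([X,A],C).
\]

Any two vectors of $T_XZ$ can be written as $[A,X]$ and $[C,X]$ with
$A,C\in\mf h$. They lie in $(\mf h^\tau)^\perp$, so
$\omega(A,\mf h^\tau)=\omega(\mf h^\tau,C)=0$. Decompose $A=A_++A_-$ and
$C=C_++C_-$ according to the eigenvalues $\pm1$ of $\tau$. Both $[A_+,C_+]$ and
$[A_-,C_-]$ belong to $\mf h^\tau$, and so are orthogonal to $X$. Therefore
\begin{equation}\label{eqn:key}
 \omega(A,C)=\omega(A,C_+)+\omega(A_+,C)-\omega(A_+,C_+)+\omega(A_-,C_-)=0 ,
\end{equation}
as required.
\end{proof}

The case $H=\GC$ goes back to Kostant and Rallis \cite{KR}. We shall use both this
case and the case of a Borel subgroup.

\subsection{Finite generation in general position}\label{subsec:general}

\begin{proposition}\label{prop:fg}
Let $\Pi\in\Irr(G)$ satisfy $\AV(\Pi)\subset\Nsph$. Let $(G,G')$ be a symmetric
pair and $\mf b'$ a Borel subalgebra of $\mf g'_{\CC}$. Then $U(\mf b')E$ is dense
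in $\Pi$ for some finite-dimensional subspace $E$.
\end{proposition}

\begin{proof}
Let $\sigma$ define $G'$, and take a $\sigma$-stable Borel subalgebra $\mf b$ of
$\gC$. Since $\mf b^\sigma$ is a solvable subalgebra of $\mf g'_{\CC}$, we may
conjugate $\mf b$ by an element of $(\GC)^\sigma$ so that
$\mf b^\sigma\subset\mf b'$.

For a non-zero orbit $\OO\subset\Nsph$, consider the cones
\[
 Y=\OO\cap\pC,\qquad Z=\OO\cap(\mf b')^\perp .
\]
Lemma \ref{lem:iso} applies to $(\mf h,\tau)=(\gC,\theta)$ and, by Fact
\ref{fact:sph} (1), to $(\mf h,\tau)=(\mf b,\sigma)$. Hence $Y$ and $Z$ both have
dimension at most $\frac12\dim\OO$.

The variety
\[
 M=\{(g,y,z)\in\GC\times Y\times Z: y=gz\}
\]
maps to $Y\times Z$ with fibers of dimension $\dim\GC-\dim\OO$, so
$\dim M\le\dim\GC$. Simultaneous scaling of $y$ and $z$ shows that every non-empty
fiber of $M\to\GC$ has positive dimension. Thus the image of $M$ is not Zariski
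dense, that is, $Y\cap gZ=\emptyset$ for generic $g\in\GC$.

There are finitely many $\OO$, and $\Ad(G)$ is Zariski dense in $\GC$. So there is
an element $g$ of the \emph{real} group $G$ such that $\mf s=\Ad(g)\mf b'$
satisfies
\[
 \AV(\Pi)\cap\mf s^\perp\subset\Nsph\cap\pC\cap\mf s^\perp=\{0\}.
\]
Let $V$ be the Harish-Chandra module of $\Pi$. The finitely generated
$S(\gC)$-module $\gr V/\mf s\gr V$ is supported at $0$, and so is
finite-dimensional. Lift a homogeneous basis of it to $V$, and let $E_0$ be the
span of the lifts. Induction on the degree gives $V=U(\mf s)E_0$. For
$E=\Pi(g)^{-1}E_0$, the space $U(\mf b')E=\Pi(g)^{-1}V$ is dense.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sph}}\label{subsec:pfsph}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
Take $\mf b'$ as in Fact \ref{fact:Cas}, and then $E$ as in Proposition
\ref{prop:fg}. Given $\pi\in\Irr(G')$, let $\ell$ be the linear form of Fact
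\ref{fact:Cas}, and consider
\[
 \Hom_{G'}(\Pi,\pi)\to E^*,\qquad \varphi\mapsto(\ell\circ\varphi)|_E .
\]
The form $\ell\circ\varphi$ is continuous and transforms by a character of
$\mf b'$. If it vanishes on $E$, it vanishes on $U(\mf b')E$, and hence on $\Pi$.
Then the image of $\varphi$ is not dense, and $\varphi=0$ because $\pi$ is
irreducible. The map is therefore injective, and $[\Pi|_{G'}:\pi]\le\dim E$ for
all $\pi$.
\end{proof}

\begin{remark}
Theorem \ref{thm:sph} covers the irreducible representations used in \cite{K23},
as well as those of Gelfand--Kirillov dimension half that of a real minimal
nilpotent orbit, whose treatment was completed by Okuda \cite{Ok}. In each case
the associated variety lies in the closure of the $\GC$-saturation of an abelian
nilradical or of a real minimal nilpotent orbit, and there $(\ad X)^3=0$. In
particular, the theorem applies to the unitary examples of \cite{K23}. Unitarity
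is not part of Theorem \ref{thm:main}, and we do not assert it for the
representations constructed below.
\end{remark}

\section{Construction of ``small'' representations}\label{sec:small}

This section proves Theorem \ref{thm:exist} and deduces the main results. In
Sections \ref{subsec:closed} and \ref{subsec:half}, $\mf g$ is non-compact and
$\gC$ is simple.

\subsection{Representations attached to closed orbits}\label{subsec:closed}

\begin{proposition}\label{prop:closed}
Theorem \ref{thm:exist} holds if $\gC$ is of type $A$, $B$, $C$, $D$, $E_6$ or
$E_7$, and also if $\mf g=\mf f_{4(-20)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:height}, it is enough to find $\mf q$ as in Fact
\ref{fact:closed} such that $\mf u\cap\pC$ is non-zero and its elements satisfy
$(\ad X)^3=0$.

Fix a $\theta$-stable Borel subalgebra and a $\theta$-stable Cartan subalgebra of
it, so that $\theta$ permutes the simple roots. Write $X_\gamma$ for a root
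vector. In types $A$, $B$, $C$, $D$, $E_6$, $E_7$, some simple root $\alpha$ has
coefficient $1$ in the highest root. Any such $\alpha$ defines a grading
$\gC=\mf u^-+\mf l+\mf u$ in degrees $-1,0,1$, whence $(\ad X)^3=0$ for
$X\in\mf u$. We take $\mf q=\mf l+\mf u$, and choose $\alpha$ so that
$\mf u\cap\pC\ne0$.

If $\theta\alpha=\alpha$, this is automatic. Indeed, $\mf u$ and $\mf u^-$ are
then $\theta$-stable. They are dual to each other and generate $\gC$, so $\theta$
cannot be trivial on $\mf u$. A $\theta$-fixed $\alpha$ is available unless
$\theta$ flips a diagram of type $A_{2n}$ or $E_6$. In these two cases we exhibit
a non-zero element of $\mf u\cap\pC$.
\begin{itemize}
\item For $A_{2n}$, let $\alpha$ be one of the two middle nodes, and take
$[X_\alpha,\theta X_\alpha]$.
\item For $E_6$, let $\alpha=\alpha_1$ in Bourbaki's numbering, and take
$X_\gamma-\theta X_\gamma$, where
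$\gamma=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5+\alpha_6\ne\theta\gamma$.
\end{itemize}

For $\mf f_{4(-20)}$ we have $\mf k=\mf{so}(9)$, and $\pC$ has the weights
$\frac12(\pm1,\pm1,\pm1,\pm1)$. Let $\mf q$ be the $\theta$-stable parabolic
subalgebra defined by $(1,1,0,0)$. Then $\mf u\cap\pC$ has the weights
$\frac12(1,1,\pm1,\pm1)$. It is the four-dimensional representation of the
subgroup $Spin(5,\CC)\simeq Sp(2,\CC)$ of $\KC$ belonging to the last two
coordinates, and this group is transitive on the non-zero vectors. So every
non-zero $X\in\mf u\cap\pC$ is conjugate to a root vector. Since the Cartan
integers of $F_4$ are at most $2$ in absolute value, $(\ad X)^3=0$.
\end{proof}

\subsection{Half-integral highest weight modules}\label{subsec:half}

For the second construction we assume:
\begin{equation}\label{eqn:long}
 \operatorname{rank}\mf k=\operatorname{rank}\mf g,
 \text{ and some long root is non-compact.}
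\end{equation}
Here roots are taken with respect to a Cartan subalgebra $\mf t\subset\mf k$, and
all roots count as long in the simply laced case.

\begin{proposition}\label{prop:ideal}
Under \eqref{eqn:long}, there is a primitive ideal $I\subset U(\gC)$ with the
following properties.
\par\noindent{\rm(1)} $I$ annihilates no non-zero finite-dimensional module.
\par\noindent{\rm(2)} $\AV(I)\subset\Nsph$.
\par\noindent{\rm(3)} If the compact group $K$ is simply connected, then $I$
annihilates an irreducible $(\mf g,K)$-module.
\end{proposition}

\begin{proof}
Fix a positive system, and normalize $(\alpha,\alpha)=2$ for long roots. Define
$\eta$ by $(\eta,\alpha)=0$ for compact simple roots and $(\eta,\alpha)=1$ for
non-compact ones. An arbitrary root $\alpha$ is then compact if and only if
$(\eta,\alpha)$ is even. Let $L$ be the irreducible module of highest weight
$\eta/2$, and set
\[
 I=\Ann L,\qquad \lambda=\rho+\eta/2 .
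\]
The number $\langle\lambda,\alpha^\vee\rangle
=\langle\rho,\alpha^\vee\rangle+(\eta,\alpha)/(\alpha,\alpha)$ is positive for
$\alpha>0$. It is an integer for compact $\alpha$, and is not an integer for long
non-compact $\alpha$. So the infinitesimal character $\lambda$ is not integral,
which proves (1).

By Fact \ref{fact:char},
\[
 N:=D\ch L=\sum_{w\in W_\lambda}\operatorname{sgn}(w)\,e^{w\lambda},
\]
and $W_\lambda$ contains the Weyl group $W_K$ of $\mf k$. Thus $N$ and $D$ are both
$W_K$-skew, with $\mf k$-integral exponents. Let $D_K$ be the Weyl denominator of
$\mf k$. By Weyl's character formula,
\begin{equation}\label{eqn:virtual}
 N/D_K \text{ and } D/D_K \text{ are virtual characters of } \mf k .
\end{equation}
Both (2) and (3) will follow from this.

\smallskip\noindent
(2) Write $N/D_K=\ch E_+-\ch E_-$ with finite-dimensional semisimple
$\mf k$-modules $E_\pm$. Let $E_\lambda$ be the irreducible finite-dimensional
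$\mf k$-module with infinitesimal character $\lambda$.

Let $F$ be an irreducible finite-dimensional $\gC$-module, and $m(F)$ its
multiplicity in $U(\gC)/I$ under the adjoint action. Since $U(\gC)/I$ embeds in
$\operatorname{End}_{\CC}L$, we have $m(F)\le\dim\Hom_{\gC}(F\otimes L,L)$. This
is at most the number of composition factors of $F\otimes L$ isomorphic to $L$.

That number is the coefficient of $e^\lambda$ in $D\ch(F\otimes L)=N\ch F$.
Indeed, if $L'$ is irreducible of highest weight $\mu-\rho$, then $D\ch L'$ is
$e^\mu$ plus terms $e^{w\mu}$ with $w\mu<\mu$, and $\lambda$ is maximal in its
Weyl group orbit. By Weyl's formula for $\mf k$, the coefficient equals
$[F\otimes E_+:E_\lambda]-[F\otimes E_-:E_\lambda]$. Hence
\[
 m(F)\le\dim\Hom_{\mf k}(F,E_+^*\otimes E_\lambda)\le\dim E_+\cdot\dim E_\lambda .
\]
The last inequality holds because $F$ is a cyclic $\mf k$-module: by the Iwasawa
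decomposition $\mf g=\mf k+\mf a+\mf n$, any eigenvector of $\mf a+\mf n$
generates it. So $m(F)$ is bounded independently of $F$.

Now let $\OO$ be an orbit in $\AV(I)$. It is nilpotent, since $L$ has an
infinitesimal character. The domain $\CC[\overline{\OO}]$ is a quotient of
$\gr(U(\gC)/I)$, so its multiplicities are bounded. If it had linearly independent
highest weight vectors $f_1,f_2$ of the same weight, the products
$f_1^jf_2^{n-j}$ would give a multiplicity of at least $n+1$ for every $n$. It is
therefore multiplicity-free, and $\OO$ is spherical by Fact \ref{fact:sph} (2).

\smallskip\noindent
(3) The weights of $L$ are $\mf k$-integral and $K$ is simply connected, so $L$ is
a $(\mf g,T)$-module for $T=\exp\mf t$. Let $(\cdot\mid\cdot)$ be the bilinear
pairing of finite sums with formal sums for which the $e^\mu$ are orthonormal. We
have $\sum_i(-1)^i\ch\bigwedge^i(\kC/\mf t_{\CC})=\pm D_K^2$. Fact \ref{fact:Zuck}
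thus gives, with a fixed sign,
\[
 \sum_i(-1)^i\dim\Hom_K(E,\Gamma^iL)=\pm(D_K^2\ch E\mid\ch L).
\]
By additivity this holds for virtual $K$-modules $E$. By \eqref{eqn:virtual} we
may take $\ch E=DN/D_K^2$. Multiplication by $D$ is self-adjoint up to sign, so
the right-hand side becomes
\[
 \pm(DN\mid\ch L)=\pm(N\mid D\ch L)=\pm(N\mid N)=\pm|W_\lambda|\ne0 .
\]
Hence some $\Gamma^iL$ is non-zero. It is annihilated by $I$, and so is an
irreducible quotient of any of its non-zero finitely generated submodules.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose first that $\gC$ is simple. Proposition \ref{prop:closed} leaves only
$\mf g_{2(2)}$, $\mf f_{4(4)}$, $\mf e_{8(8)}$ and $\mf e_{8(-24)}$. For these,
$\mf k$ has type $A_1+A_1$, $C_3+A_1$, $D_8$ and $E_7+A_1$, respectively. In each
case $\mf k$ is semisimple of full rank, and it has fewer roots than $\gC$ has long
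roots. So \eqref{eqn:long} holds, and the simply connected group $G$ has finite
center and simply connected $K$. The module in Proposition \ref{prop:ideal} (3) is
infinite-dimensional by (1), and its associated variety lies in $\Nsph$ by (2).

Suppose next that $\mf g$ is a complex simple Lie algebra. It has a real form
satisfying \eqref{eqn:long}: take the inner involution that is $-1$ on one long
simple root space and $+1$ on the other simple root spaces. Let
$I\subset U(\mf g)$ be the ideal that Proposition \ref{prop:ideal} gives for this
real form. Regarding $\mf g$ as a real Lie algebra, we have
$(\gC,\kC)\simeq(\mf g\oplus\mf g,\operatorname{diag}\mf g)$. The action
$(X,Y)u=Xu-uY$ makes $U(\mf g)/I$ a non-zero cyclic $(\gC,K)$-module. An
irreducible quotient of it is infinite-dimensional by (1). Its associated variety
lies in $\AV(I)\times\AV(I)$, which is a union of spherical orbits by (2).
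\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:tensor}}
\label{subsec:end}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:tensor}]
The simply connected group $G$ is the product of its simple factors. Apply Theorem
\ref{thm:exist} to the Lie algebra of one non-compact factor, and let $\Pi$ be the
pull-back to $G$ of the resulting representation. It is irreducible and
infinite-dimensional.

The center $Z(G)$ may be infinite, but for some $n\ge1$ the representation $\Pi$
is trivial on $Z_0=\{z^n:z\in Z(G)\}$. This subgroup is stable under all
automorphisms of $G$, and has finite index in the finitely generated group $Z(G)$.
So $\overline G=G/Z_0$ has finite center, and $\Pi\in\Irr(\overline G)$ satisfies
$\AV(\Pi)\subset\Nsph$.

Let $(G,G')$ be a symmetric pair, and $\overline{G'}$ the image of $G'$ in
$\overline G$. Then $(\overline G,\overline{G'})$ is a symmetric pair. If
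$[\Pi|_{G'}:\pi]\ne0$, then $\pi$ factors through $\overline{G'}$, because a
non-zero intertwining operator has dense image. Theorem \ref{thm:sph} for
$(\overline G,\overline{G'})$ now gives \eqref{eqn:bdd}, proving Theorem
\ref{thm:main}.

Finally, the outer tensor product $\Pi\boxtimes\Pi$ has associated variety
$\AV(\Pi)\times\AV(\Pi)$, and a product of spherical orbits is spherical. The same
argument for $(G\times G,\operatorname{diag}G)$ proves Theorem \ref{thm:tensor}
with $\Pi_1=\Pi_2=\Pi$.
\end{proof}

\end{document}
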